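\documentclass[11pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bp}{\mathsf{p}}
\newcommand{\bs}{\bar\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dTV}{d_{\mathrm{TV}}}

\title{The number of particles in activated random walk on dense expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stationary number of particles in driven-dissipative activated random walk on a graph with $N$ sites and one boundary vertex. For the complete graph, J\'arai, M\"onch and Taggi located this number at $\rho_cN+(a+o(1))\sqrt{N\log N}$, and Junge, Kaufman and Meisel found Gumbel fluctuations of order $\sqrt{N/\log N}$. We prove that this behaviour is universal among almost regular graphs with degrees at least $N^{31/32}$ and spectral gap at least $N^{-1/32}$. On all these graphs the Gumbel limit holds with the same constants, and all moments converge. No symmetry is assumed. For the complete graph we also give an explicit approximation in total variation, with a polynomial error, and we determine the fluctuations for every strength of the sink. In particular, we identify the crossover from Gumbel to Gaussian fluctuations.
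\end{abstract}

\section{Introduction and main results}

A system displays self-organised criticality if its own dynamics drive it to a critical state, without any tuning of parameters \cite{BTW}. Activated random walk (ARW) is one of the main mathematical models of this phenomenon. Its particles are active or sleeping. An active particle performs a random walk at rate $1$ and, when alone at a vertex, falls asleep at rate $\lambda>0$. A sleeping particle stays in place until another particle arrives and wakes it. Much of the interest in ARW comes from the expectation that its critical state is insensitive to the details of the underlying graph; see the surveys \cite{LS,Rolla}.

The finest results on the critical state concern the complete graph with $N$ sites and one boundary vertex. J\'arai, M\"onch and Taggi \cite{JMT} proved that, with high probability, the stationary number of particles is
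\begin{equation}\label{e:JMT}
\rho_cN+(a+o(1))\sqrt{N\log N},\qquad\text{where}\quad
\rho_c=\frac{\lambda}{1+\lambda},\quad a=\frac{\sqrt\lambda}{1+\lambda}.
\end{equation}
Junge, Kaufman and Meisel \cite{JKM} sharpened this result. They work on the complete graph with loops, where each jump leads to the boundary with probability $q$. For $N^{1/2+\eps}\ll 1/q=\exp(o(N^{1/3}))$ they prove a Gumbel limit in distribution, together with convergence of the variance. They ask whether Gumbel limits are a universal feature of ARW. They also predict Gaussian fluctuations for larger $q$, a transition at $q=N^{-1/2+o(1)}$, and an extension of their theorem to smaller $q$. Both papers use the symmetry of the complete graph to reduce the dynamics to a Markov chain of particle counts. In related mean-field settings without this symmetry, the results we know of concern the leading order. These are the limit of the critical density of $\mathbb Z^d$ as $d\to\infty$ \cite{JKM2} and a law of large numbers on blow-ups of a fixed graph \cite{RRS}.

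In this paper we answer the universality question for dense, almost regular expanders, and we settle the three predictions for the complete graph.

To define the model, let $V$ be a set of $N$ sites, let $\partial$ be a further vertex, called the boundary, and put $\bar V=V\cup\{\partial\}$. Particles jump according to a transition matrix $P$ on $\bar V$ under which $\partial$ can be reached from every site. They are removed on arrival at $\partial$. One step of the ARW Markov chain adds an active particle at a uniformly chosen site and runs the dynamics until all remaining particles sleep. The fully occupied state is accessible from every state, so there is a unique stationary distribution $\bar\mu$ on $\{0,1\}^V$. We write $Z$ for the number of particles under $\bar\mu$, and $\mu$ for the law of $Z$.

On a simple graph $\cG$ with vertex set $\bar V$, the matrix $P$ is that of simple random walk. Let $\operatorname{gap}(\cG)$ be one minus its second largest eigenvalue. We call $\cG$ \emph{$\delta$-admissible} if, with $\Lambda=N^\delta$,
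\begin{equation}\label{e:adm}
\deg_{\min}\ge\frac N\Lambda,\qquad
\frac{\deg_{\max}}{\deg_{\min}}\le 1+\frac{\Lambda}{\sqrt N},\qquad
\operatorname{gap}(\cG)\ge\frac1\Lambda .
\end{equation}

\begin{theorem}[Universality of the shift and of the fluctuations]\label{thm:main}
Fix $\lambda>0$ and $0<\delta\le 1/32$. Along any sequence of $\delta$-admissible graphs with $N\to\infty$, and for any choice of the boundary vertices,
\[
G_N=\frac{Z-\rho_cN-a\sqrt{N\log N}}{a\sqrt{N/\log N}}-\log\frac{a}{\sqrt{2\pi}}
\]
converges in distribution, with all moments, to the Gumbel law with distribution function $\exp(-e^{-x})$. In particular, with $\gamma$ denoting Euler's constant,
\begin{align*}
\E Z&=\rho_cN+a\sqrt{N\log N}+a\Big(\gamma+\log\frac a{\sqrt{2\pi}}+o(1)\Big)\sqrt{\frac N{\log N}},\\
\operatorname{Var}Z&=(1+o(1))\,\frac{\pi^2a^2}{6}\,\frac{N}{\log N}.
\end{align*}
\end{theorem}

The theorem applies to complete graphs, to balanced complete multipartite graphs and to Paley graphs. It applies to typical realisations of the Erd\H os--R\'enyi graph with edge probability at least $N^{-1/33}$. It also applies to spread-out tori $(\mathbb Z/n\mathbb Z)^d$ of any fixed dimension, in which vertices within $\ell^\infty$-distance $n^{1-\eps}$ are adjacent, for $0<\eps<1/64$. On all these graphs the variance is $o(N)$. This is the hyperuniformity that Levine and Silvestri \cite{LS} conjecture for boxes in $\mathbb Z^d$. We have not optimised the exponent $1/32$, and our method does not reach graphs of bounded degree.

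The next theorem approximates $\mu$ by an explicit law, with a polynomial error. By the \emph{mean-field model} we mean that of \cite{JKM}, in which $P(y,\partial)=q\in(0,1)$ and $P(y,x)=(1-q)/N$ for $x,y\in V$. We parametrise it by
\[
\theta=\frac{Nq}{1-q}.
\]
From now on $\rho=\rho_c$, so that $a^2=\rho(1-\rho)$. Let $\bp$ be the Binomial$(N,\rho)$ law, let $k_0=\lceil\rho N\rceil$, and put $\phi_j=\rho(N-j)\bp(j)$. For $k_0\le k\le N$ define
\begin{equation}\label{e:nu}
m_k=\sum_{j=k_0}^{k-1}\frac{\bp[0,j]}{\phi_j},\qquad
h_k=\frac1{1+\theta m_k},\qquad
\nu_\theta(k)=h_k\prod_{j=k+1}^N(1-h_j).
\end{equation}
Since $h_{k_0}=1$, the measure $\nu_\theta$ is a probability measure.

\begin{theorem}[Explicit approximation]\label{thm:approx}\ \\
(i) In the mean-field model, if $\eps=\max\{\theta,1\}/\sqrt N\le1/2$, then
\[
\dTV(\mu,\nu_\theta)\le C\eps\log^2(1/\eps).
\]
The constant $C$ is uniform for $\lambda$ in compact subsets of $(0,\infty)$.\\
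(ii) Let $0<\delta\le1/32$ and $N\ge N_0(\lambda,\delta)$. On every $\delta$-admissible graph,
\[
\max_k\big|\mu[0,k]-\nu_1[0,k]\big|\le N^{-1/4+6\delta}.
\]
\end{theorem}

Discarding loops turns the mean-field model with $\theta=1$ and sleeping rate $\lambda N/(N+1)$ into the model of \cite{JMT}. Part (i) therefore determines the law behind \eqref{e:JMT} up to an error $O(N^{-1/2}\log^2N)$ in total variation.

For our last theorem, set
\[
s=a\sqrt N,\qquad k_*=\min\{k\ge k_0:\phi_k\le\theta\},\qquad
\beta=\frac{k_*-\rho N}{s^2},\qquad x_k=\beta(k-k_*).
\]

\begin{theorem}[All strengths of the sink]\label{thm:phases}
Consider the mean-field model with $\lambda$ fixed and $\theta=\theta_N$.\\
(i) If $\theta/s\to\infty$, then $\dTV\big(\bar\mu,\mathrm{Bernoulli}(\rho)^{\otimes V}\big)\to0$. In particular, $(Z-\rho N)/s$ is asymptotically standard normal.\\
(ii) If $\theta/s\to\alpha\in(0,\infty)$, then $(Z-\rho N)/s$ converges in distribution to $\sup_{t\ge0}(\xi_t-\alpha t)$, where $\xi$ is the stationary Ornstein--Uhlenbeck process with covariance $e^{-|t|}$.\\
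(iii) If $\theta/s\to0$ and $\theta\ge e^{-o(N)}$, then $\beta\to0$ and the local Gumbel law holds:
\[
\sum_{k\in\mathbb Z}\big|\mu(k)-\beta\exp(-x_k-e^{-x_k})\big|\to0 .
\]
(iv) If $\theta\le e^{-\alpha N}$ for some $\alpha>0$, then $Z-k_*$ is tight.
\end{theorem}

Every sequence $(\theta_N)$ has a subsequence covered by one of these cases. The limit in (ii) exceeds $\xi_0$ almost surely, and in (iii) and (iv) we have $(Z-\rho N)/s\to\infty$ in probability. Hence $\bar\mu$ approaches the Bernoulli$(\rho)$ product measure if and only if $q\sqrt N\to\infty$.

\section{The induced chain of sleeping and waiting particles}

We use two known facts. First, stabilising the configuration with one active particle at each site produces a sample from $\bar\mu$ \cite{LL}. Second, ARW can be constructed from independent stacks of sleep and jump instructions at the vertices, and the stabilised configuration does not depend on the order in which unstable vertices are toppled. This is the Abelian property \cite[Section~2]{Rolla}.

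In \cite{JKM}, all jumps on the complete graph are routed through one auxiliary vertex. We adapt this idea by giving each site its own waiting room. A state is a pair $(\sigma,A)$. Here $\sigma\in\{0,1\}^V$ records the sleeping particles, and $A(y)$ counts the particles that have left $y$ and have not yet landed. Initially the $\sigma_0(x)$ are independent Bernoulli$(\rho)$ variables, and $A_0=1-\sigma_0$.

\textit{Update dynamics.} While $A_t\ne0$, let $y_t$ be the first site, in some fixed order, with $A_t(y_t)>0$. Steps occur at a constant rate $R$, to be chosen later. In a step, $A(y_t)$ decreases by one and a vertex $x$ is drawn from $P(y_t,\cdot)$. If $x=\partial$, the particle is removed. Otherwise $\sigma(x)$ is replaced by a fresh Bernoulli$(\rho)$ variable, and $A(x)$ increases by $1-\zeta$, where $\zeta\in\{-1,0,1\}$ is the change in $\sigma(x)$. We write
\[
B_t=\sum_{x\in V}\sigma_t(x),\qquad Y_t=\sum_{x\in V}A_t(x),\qquad X_t=B_t+Y_t,\qquad
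\tau=\inf\{t:Y_t=0\}.
\]

\begin{lemma}\label{lem:stat}
The law of $X_\tau$ is $\mu$.
\end{lemma}

\begin{proof}
Add a vertex $y'$ for each $y\in V$. Let every jump from $y$ lead to $y'$, and let $y'$ carry only jump instructions, with law $P(y,\cdot)$. Toppling each $y'$ as soon as it is occupied reproduces the original model. By the Abelian property we may use the following order instead. Topple each site of $V$ once, which gives $(\sigma_0,A_0)$. Then repeatedly topple $y_t'$ once, and stabilise the site $x$ at which the particle lands. If $x$ now holds two particles, sleep instructions have no effect until one of them has moved to $x'$. Once a single active particle remains at $x$, the next instruction puts it to sleep with probability $\rho$ and otherwise moves it to $x'$. This is the update described above.
\end{proof}

\textit{The reference processes.} Let $U_t$ be the number of ones among $N$ independent Bernoulli$(\rho)$ variables, each resampled at rate $1$. This Ehrenfest chain is stationary and reversible with law $\bp$. It jumps from $j$ to $j+1$ at rate $\rho(N-j)$ and to $j-1$ at rate $(1-\rho)j$. Let $\Pi$ be an independent Poisson process of rate $\theta$. For integers $n\ge0$ set
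\[
\tau_n=\inf\{t:U_t\ge n-\Pi_t\},\qquad Z^{(n)}=n-\Pi_{\tau_n},\qquad
M=\sup_{t\ge0}\,(U_t-\Pi_t).
\]
In the mean-field model with $R=N+\theta$, each site is resampled at rate $1$ and particles are removed at rate $\theta$. Thus $Z$ has the law of $Z^{(N)}$, which is the representation found in \cite{JKM}. We turn it into a supremum by time reversal, as in Loynes' construction of stationary queues \cite{Loynes}.

\begin{lemma}\label{lem:dual}
The variable $Z^{(n)}$ is stochastically dominated by $M$, and has the same law as $M$ if $n\ge N$. In particular, $M$ has law $\mu$ in the mean-field model.
\end{lemma}

\begin{proof}
Let $0\le k\le n$, and let $T$ be the time of the $(n-k+1)$-st jump of $\Pi$. Then $Z^{(n)}<k$ exactly when $U_t<n-\Pi_t$ for all $t<T$. Reverse time on $[0,T]$. The holding times of $\Pi$ are i.i.d., and $U$ is reversible and independent of $\Pi$. Hence
\[
\P[Z^{(n)}<k]=\P[U_t<k+\Pi_t\text{ for all }t<T]\ge\P[M<k].
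\]
If $n\ge N$, equality holds because $k+\Pi_t>N$ for $t\ge T$. The case $k>n$ is trivial.
\end{proof}

\paragraph{Outline of the paper.}
Section~\ref{sec:main} deduces Theorems~\ref{thm:main} and~\ref{thm:approx}(ii) from Theorem~\ref{thm:approx}(i) and two propositions. Section~\ref{sec:mf} derives an exact identity for the law of $M$ and proves Theorems~\ref{thm:approx}(i) and~\ref{thm:phases}. Section~\ref{sec:comp} is the core of the paper. It proves Proposition~\ref{prop:comp}, which compares a general graph with the mean-field model. The elementary Proposition~\ref{prop:nu} is proved in the Appendix.

Throughout, $N$ is large, and $c,C$ are positive constants that may depend on $\lambda$, $\delta$ and $\alpha$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(N^{-j})$ for every $j$, uniformly in the graph and in any test function involved. An intersection of polynomially many such events again holds w.o.p.

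\section{Proof of Theorem~\ref{thm:main} from comparison bounds}\label{sec:main}

\begin{proposition}[Comparison with the mean-field model]\label{prop:comp}
Let $0<\delta\le1/32$, let $w=\lceil\Lambda^{11/2}N^{1/4}\rceil$, and define $M$ with $\theta=1$. For every $j$, uniformly over $\delta$-admissible graphs and $k\in\mathbb Z$,
\[
\P[M\le k-2w]-O(N^{-j})\le\mu[0,k]\le\P[M\le k+2w]+O(N^{-j}).
\]
\end{proposition}

\begin{proposition}[Shape of $\nu_\theta$]\label{prop:nu}\ \\
(i) Under the assumptions of Theorem~\ref{thm:phases}(iii), we have $\beta\to0$, $\beta s\to\infty$, and
\[
\nu_\theta(k)=(1+o(1))\,\beta\exp(-x_k-e^{-x_k})
\]
uniformly for bounded $x_k$. Moreover, $\nu_\theta\{k:|x_k|\ge x\}\le Ce^{-cx}$ for all $x\ge0$.\\
(ii) For $\theta=1$ we have $1/\beta\sim a\sqrt{N/\log N}$, $\max_k\nu_1(k)\le C\beta$, and
\[
k_*=\rho N+a\sqrt{N\log N}+a\Big(\log\frac a{\sqrt{2\pi}}+o(1)\Big)\sqrt{\frac N{\log N}} .
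\]
(iii) If $\theta\le e^{-\alpha N}$, then $k_*-\rho N\ge cN$ and $\nu_\theta\{k:|k-k_*|\ge x\}\le Ce^{-cx}$ for all $x\ge0$.
\end{proposition}

We also need crude bounds on the reference processes. For $\theta=1$, w.o.p.,
\begin{equation}\label{e:crude}
|U_t-\rho N|\le\sqrt N\log N,\quad |\Pi_t-t|\le\sqrt N\log N,\quad
\Pi_{t+\Lambda^3}-\Pi_t\le2\Lambda^3\qquad\text{for all }t\le3N.
\end{equation}
Indeed, by stationarity and Hoeffding's inequality, the expected number of resampling times in $[0,3N]$ at which the first bound fails is at most $6N^2e^{-2\log^2N}$. The other two bounds follow from Poisson tail estimates at integer times and monotonicity of $\Pi$. On the event \eqref{e:crude} we have $\Pi_{3N}>N$. Hence $U_0\le M\le\sup_{t\le3N}U_t$, and so
\begin{equation}\label{e:Mcrude}
|M-\rho N|\le\sqrt N\log N\qquad\text{w.o.p.}
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:approx}(ii)]
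Proposition~\ref{prop:comp}, Lemma~\ref{lem:dual}, Theorem~\ref{thm:approx}(i) and Proposition~\ref{prop:nu}(ii) give
\[
\max_k\big|\mu[0,k]-\nu_1[0,k]\big|\le CN^{-1/2}\log^2N+Cw\sqrt{\frac{\log N}N}\le\Lambda^6N^{-1/4}.
\]
This is Theorem~\ref{thm:approx}(ii). The right-hand side is at most $N^{-1/16}$.

Define $\tilde G_N$ in the same way as $G_N$, with $Z$ replaced by a variable of law $\nu_1$. By Proposition~\ref{prop:nu}(i) and (ii), $\tilde G_N$ converges to the Gumbel law with all moments. The distribution functions of $G_N$ and $\tilde G_N$ differ by at most $N^{-1/16}$. Both variables are bounded by $N$ in absolute value, and w.o.p.\ by $\log^2N$. For $G_N$ the last claim follows from Proposition~\ref{prop:comp} and \eqref{e:Mcrude}, and for $\tilde G_N$ from Proposition~\ref{prop:nu}. Their $j$-th moments therefore differ by $O(N^{-1/16}\log^{2j}N)$. Finally, the Gumbel law has mean $\gamma$ and variance $\pi^2/6$.
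\end{proof}

\section{Proof of Theorems~\ref{thm:approx}(i) and~\ref{thm:phases}}\label{sec:mf}

In this section $\mu$ is the law of $M$, and $\P_j$ denotes conditioning on $U_0=j$.

\subsection{An exact identity}

Detailed balance gives $\phi_{j-1}=(1-\rho)j\,\bp(j)$, where $\phi_{-1}=0$. So the generator $\cL$ of $U$ satisfies
\begin{equation}\label{e:gen}
\bp(j)\,\cL f(j)=\phi_j\big(f(j+1)-f(j)\big)-\phi_{j-1}\big(f(j)-f(j-1)\big).
\end{equation}
Summing $\phi_j-\phi_{j-1}=(\rho N-j)\bp(j)$ gives de Moivre's identity
\begin{equation}\label{e:dM}
\phi_k=\sum_{j\le k}(\rho N-j)\bp(j)=\sum_{j>k}(j-\rho N)\bp(j).
\end{equation}
Extend $m$ to $\{0,\dots,N\}$ by requiring $m_{j+1}-m_j=\bp[0,j]/\phi_j$ for all $j<N$. Then $m$ is increasing, and \eqref{e:gen} shows that $\cL m=1$ on $\{0,\dots,N-1\}$.

\begin{lemma}\label{lem:identity}
For $1\le k\le N$,
\begin{equation}\label{e:identity}
\P[M<k]=\theta\,\E\big[m_k-m_{U_0};\,M=k\big].
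\end{equation}
Moreover, $\mu(k)/\bp(k)$ is non-decreasing on $\{0,\dots,N\}$.
\end{lemma}

\begin{proof}
Let $\psi(j)=\P_j[M<k]$, which vanishes for $j\ge k$. For $j<k$, conditioning on the first jump of $(U,\Pi)$ gives $\cL\psi(j)+\theta(\P_j[M<k+1]-\psi(j))=0$. That is,
\begin{equation}\label{e:backward}
-\cL\psi(j)=\theta\,\P_j[M=k],\qquad j<k.
\end{equation}
The function $v(j)=(m_k-m_j)_+$ also vanishes for $j\ge k$, and $-\cL v(j)=1$ for $j<k$. By reversibility, $\langle\psi,-\cL v\rangle_{\bp}=\langle-\cL\psi,v\rangle_{\bp}$. Since $U_0\le M$, this is \eqref{e:identity}.

Next, let $e_k=\P_k[M=k]$, so that $\psi(k-1)=e_{k-1}$. Sum \eqref{e:backward} against $\bp$ over $j<k$. By \eqref{e:gen} the left-hand side telescopes to $\phi_{k-1}e_{k-1}$. Therefore
\[
\frac{\mu(k)}{\bp(k)}=e_k+\frac{(1-\rho)k}{\theta}\,e_{k-1},
\]
and also $\mu(0)/\bp(0)=e_0$. Now $e_k=\P_k[U_t-k\le\Pi_t\text{ for all }t]$. Two copies of $U$ started from $k$ and $k+1$, and using the same resamplings, differ by at most one at all times. Hence $e_k\le e_{k+1}$, which proves the second claim.
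\end{proof}

\subsection{Approximation in total variation}

Write $z_k=(k-\rho N)/s$. The following estimates are proved in the Appendix.

\begin{lemma}\label{lem:binom}
Uniformly for $\lambda$ in compact sets and $0\le z_k\le\log N$,
\[
\bp(k)\sim\frac{e^{-z_k^2/2}}{s\sqrt{2\pi}},\qquad
\phi_k\sim\frac{s\,e^{-z_k^2/2}}{\sqrt{2\pi}},\qquad
1+m_k\asymp\frac{e^{z_k^2/2}}{1+z_k}.
\]
Moreover, $\sum_{k<k_0}\bp(k)|m_k|\le C$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:approx}(i)]
We may assume that $\eps$ is small, and hence that $N$ is large. Define $z>0$ by
\[
e^{-z^2/2}=C_1\eps\log(1/\eps),
\]
where the constant $C_1$ is chosen below. Then $z$ is large and $z^2\le2\log(1/\eps)\le\log N$. Let $k_1=\lceil\rho N+zs\rceil$. For $k_1<k\le k_1+s/z$, Lemma~\ref{lem:binom} gives
\[
1/h_k\le\eps\sqrt N(1+m_k)\le C\eps s\,e^{z^2/2}/z,
\]
with $C$ independent of $C_1$. Thus, for a suitable $C_1$,
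\[
\nu_\theta[0,k_1]\le\exp\Big(-\sum_{k>k_1}h_k\Big)\le\exp\big(-cC_1\log(1/\eps)\big)\le\eps .
\]

For $k>k_1$, rearranging \eqref{e:identity} and using $\theta h_k\le1/m_k$ yields
\begin{equation}\label{e:hazard}
\big|\mu(k)-h_k\,\mu[0,k]\big|=\theta h_k\big|\E[m_{U_0};M=k]\big|\le\E\Big[\frac{|m_{U_0}|}{m_M};\,M=k\Big].
\end{equation}
We can sample $\mu$ and $\nu_\theta$ by scanning $k=N,N-1,\dots$ and stopping at $k$ with probability $\mu(k)/\mu[0,k]$ and $h_k$, respectively. Use the same uniform variables for both scans. The probability that they first disagree at $k$ is at most the left-hand side of \eqref{e:hazard}. The probability that both reach $k_1$ is at most $\eps$. Since $0\le m_{U_0}\le m_M$ when $U_0>k_1$, we obtain
\[
\dTV(\mu,\nu_\theta)\le\eps+\bp(k_1,N]+\frac1{m_{k_1}}\sum_{k\le k_1}\bp(k)|m_k| .
\]
By \eqref{e:dM}, the second term is at most $\phi_{k_1}/(zs)\le Ce^{-z^2/2}$. By Lemma~\ref{lem:binom}, we have $\bp(k)m_k\le C/s$ for $k_0\le k\le k_1$, so the sum is at most $Cz$. Also $1/m_{k_1}\le Cze^{-z^2/2}$. The total is at most $\eps+Cz^2e^{-z^2/2}\le C\eps\log^2(1/\eps)$.
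\end{proof}

\subsection{The four regimes}

\begin{proof}[Proof of Theorem~\ref{thm:phases}]
Parts (iii) and (iv) follow from Theorem~\ref{thm:approx}(i) and Proposition~\ref{prop:nu}.

(ii) We use the classical diffusion limit of the Ehrenfest chain: $(U_t-\rho N)/s$ converges to $\xi$ in distribution on compact time intervals \cite[Chapter~11]{EK}. Also $\Pi_t/s\to\alpha t$ locally uniformly in probability. It remains to show that large times do not contribute to $M$. Since $e^t(U_t-\rho N)$ is a martingale, Doob's inequality and stationarity give
\[
\E\sup_{j\le t\le j+1}(U_t-\rho N)^2\le4e^2s^2 .
\]
Since $\theta\to\infty$, with probability tending to one we have $\Pi_t\ge\theta t/2$ for all $t\ge1$. Hence, for fixed $x>0$ and large integers $T$,
\[
\limsup_{N\to\infty}\P\Big[\sup_{t\ge T}(U_t-\Pi_t)>\rho N-xs\Big]\le\sum_{j\ge T}\frac{4e^2}{(\alpha j/3-x)^2}.
\]
This tends to $0$ as $T\to\infty$, and (ii) follows.

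(i) The variable $M$ is at least $U_0$, and it is stochastically decreasing in $\theta$. Moreover, $\sup_t(\xi_t-\alpha t)\downarrow\xi_0$ as $\alpha\to\infty$. By (ii), $(M-\rho N)/s$ is therefore asymptotically standard normal, and so $\max_k|\mu[0,k]-\bp[0,k]|\to0$. By Lemma~\ref{lem:identity}, $\mu-\bp$ changes sign at most once, so this maximum equals $\dTV(\mu,\bp)$. Both $\bar\mu$ and the product measure are invariant under permutations of $V$. Their distance thus equals $\dTV(\mu,\bp)$ as well.
\end{proof}

\section{Comparison with the mean-field model}\label{sec:comp}

We now prove Proposition~\ref{prop:comp}. Fix a $\delta$-admissible graph and let $\theta=1$. Put
\[
r_x=\frac{\deg(x)}{\deg(\partial)},\qquad R=\sum_{x\in\bar V}r_x,\qquad
\kappa_y(x)=R\,P(y,x),\qquad\bs_t=\sigma_t-\rho .
\]
Thus $\kappa_{y_t}(x)$ is the rate of arrivals at $x$ at time $t$. By \eqref{e:adm} and $\delta\le1/32$,
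\begin{equation}\label{e:basic}
|r_x-1|\le\frac\Lambda{\sqrt N},\qquad R=N+O(\Lambda\sqrt N),\qquad
0\le\kappa_y(x)\le2\Lambda,\qquad\Lambda^5=o(N^{1/6}).
\end{equation}

\subsection{Outline of the proof of Proposition~\ref{prop:comp}}

On a general graph, the pair $(B_t,X_t)$ is not a Markov chain. The drift of $B_t$ is
\begin{equation}\label{e:drift}
-\sum_{x\in V}\kappa_{y_t}(x)\bs_t(x)=-(B_t-\rho N)-\sum_{x\in V}(r_x-1)\bs_t(x)-I_t,
\end{equation}
where
\[
I_t=\sum_{x\in V}\big(\kappa_{y_t}(x)-r_x\big)\bs_t(x).
\]
The first term on the right of \eqref{e:drift} is the Ehrenfest drift, and the second is small. The imbalance $I_t$, however, can be as large as the first term, so we must show that it averages out in time.

We do this in three steps. Conservation of mass shows that each vertex $x$ receives particles at an average rate close to $r_x$. From this alone we deduce that linear and quadratic forms in $\bs_t$ are nearly as small as they would be for independent variables. Finally, a corrector turns $I_t$ into such forms with small coefficients. It follows that $B$ stays within $o(w)$ of $U$ near the time of stabilisation. Correctors of this kind are a standard tool in the averaging of Markov processes; see \cite{EK}.

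\subsection{Reduction to three lemmas}

\begin{lemma}[Arrival rates]\label{lem:rates}
W.o.p., for all $x\in\bar V$ and $t\le\tau\wedge2N$,
\[
\Big|\int_0^t\kappa_{y_u}(x)\,du-r_xt\Big|\le\Lambda^2\log^2N .
\]
\end{lemma}

A \emph{test function of order} $j\in\{1,2\}$ is a deterministic map $f:V^j\to[-1,1]$ that vanishes on the diagonal if $j=2$. We set
\[
Q_t(f)=\sum_{\mathbf x\in V^j}f(\mathbf x)\prod_{i=1}^j\bs_t(x_i).
\]

\begin{lemma}[Linear and quadratic forms]\label{lem:forms}
For each test function $f$ of order $j$, w.o.p.,
\[
\sup_{t\le\tau\wedge2N}|Q_t(f)|\le\big(\Lambda^5\sqrt N\big)^j .
\]
\end{lemma}

\begin{lemma}[Averaging]\label{lem:avg}
W.o.p., the following holds for all integers $n\ge0$ and all $t\in[n,n+1]$ with $t\le\tau\wedge2N$. If $Y_u\le3N^{2/3}$ for all $u\in[n,t]$, then
\[
\Big|\int_n^tI_u\,du\Big|\le C\Lambda^8N^{1/6}.
\]
\end{lemma}

\textit{Two standard tools.} Consider a finite-state Markov jump process with generator $\cA$. For a function $F$ of the state, let
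\[
\cM^F_t=F_t-F_0-\int_0^t(\cA F)_u\,du
\]
be the associated martingale. Call a state \emph{$(J,v)$-regular} if each transition from it changes $F$ by at most $J$, and the transitions that change $F$ have total rate at most $v$. Fix $\ell>0$ and an interval $[t_0,t_0+T]$. Outside an event of probability $2e^{-\ell/2}$,
\begin{equation}\label{e:bern}
|\cM^F_t-\cM^F_{t_0}|\le J\big(\sqrt{vT\ell}+\ell\big)
\end{equation}
for every $t$ in the interval such that all states visited during $[t_0,t)$ are $(J,v)$-regular. To see this, stop at the first irregular state and apply Bernstein's inequality \cite[Lemma~2.1]{vdG}. That inequality says that a martingale started at $0$, with jumps bounded by $J$ and predictable variation at most $S$, reaches $x$ with probability at most $\exp(-x^2/(2S+2Jx))$.

Second, let $t_0$ be an integer and let $\varphi$ be right-continuous and of bounded variation on $[t_0,t]$. Suppose that $|\varphi_u-\varphi_n|\le b$ whenever $n$ is an integer and $t_0\le n\le u\le(n+1)\wedge t$. Integration by parts on each unit interval gives
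\begin{equation}\label{e:weight}
\Big|\int_{t_0}^te^{-K(t-u)}\,d\varphi_u\Big|\le6b\qquad\text{for all }K\ge1 .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:comp}}

\begin{proof}[Proof of Proposition~\ref{prop:comp} assuming Lemmas~\ref{lem:rates}--\ref{lem:avg}]
\textit{The coupling.} Transitions that raise or lower $B$ have total rates
\[
b^+=\rho\sum_{x\in V}\kappa_{y_t}(x)(1-\sigma_t(x)),\qquad
b^-=(1-\rho)\sum_{x\in V}\kappa_{y_t}(x)\sigma_t(x).
\]
The corresponding rates of $U$ are $\tilde b^+=\rho(N-U_t)$ and $\tilde b^-=(1-\rho)U_t$. Take $U$, $\Pi$ and $\sigma_0$ independent, and construct $(\sigma,A)$ up to time $\tau$ as follows, using further independent randomness.
\begin{itemize}
\item When $U$ jumps by $\pm1$, make a transition that changes $B$ by $\pm1$ with probability $\min\{1,b^\pm/\tilde b^\pm\}$. Make additional such transitions at rate $(b^\pm-\tilde b^\pm)_+$. In both cases, choose among these transitions in proportion to their rates.
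\item Arrivals in $V$ that leave $\sigma$ unchanged occur at their own rates.
\item A particle is removed whenever $\Theta_t=\int_0^t\kappa_{y_u}(\partial)\,du$ reaches a jump time of $\Pi$.
\end{itemize}
Then $(\sigma,A,U)$ is a Markov jump process, $(\sigma,A)$ has the required law, and $X_t=N-\Pi_{\Theta_t}$. The difference $D=B-U$ changes by unit steps, at total rate $|b^+-\tilde b^+|+|b^--\tilde b^-|$. All estimates below hold w.o.p.

\textit{The total number of particles.} Since $r_\partial=1$, Lemma~\ref{lem:rates} and \eqref{e:crude} give
\begin{equation}\label{e:X}
|X_t-(N-\Pi_t)|\le2\Lambda^3,\qquad t\le\tau\wedge2N.
\end{equation}
Lemma~\ref{lem:forms} with $f\equiv1$ gives $|B_t-\rho N|\le\Lambda^5\sqrt N$. By \eqref{e:crude} and \eqref{e:basic}, it follows that
\[
Y_t=(1-\rho)N-t+o(N^{2/3})\qquad\text{uniformly for }t\le\tau\wedge2N .
\]
Put $t_1=\lfloor(1-\rho)N-2N^{2/3}\rfloor$ and $t_2=t_1+N^{2/3}$. As $Y\ge0$ and $Y_\tau=0$, we conclude that $t_2<\tau<2N$, and that $Y_t\le3N^{2/3}$ on $[t_1,\tau]$.

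\textit{The number of sleeping particles.} Apply Lemma~\ref{lem:forms} to the functions $\kappa_y/(2\Lambda)$, $y\in V$. Together with \eqref{e:crude} and \eqref{e:basic}, this shows that each of the four rates $b^\pm,\tilde b^\pm$ equals $a^2N+O(\Lambda^6\sqrt N)$ before time $\tau$. The visited states are thus $(1,C\Lambda^6\sqrt N)$-regular for $D$. By \eqref{e:bern} with $\ell=\log^2N$, the increments of $\cM^D$ within unit intervals are at most $C\Lambda^3N^{1/4}\log N$.

Lemma~\ref{lem:forms} also gives $|\sum_{x\in V}(r_x-1)\bs_t(x)|\le\Lambda^6$. The drift of $U$ is $-(U_t-\rho N)$, so \eqref{e:drift} yields
\[
dD_t=-D_t\,dt-I_t\,dt+O(\Lambda^6)\,dt+d\cM^D_t .
\]
Solve this equation from time $t_1$, and use Lemma~\ref{lem:avg} and \eqref{e:weight} with $K=1$. For $t_2\le t\le\tau$ we get
\begin{equation}\label{e:D}
|D_t|\le Ne^{-N^{2/3}}+C\Lambda^8N^{1/6}+C\Lambda^3N^{1/4}\log N=o(w).
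\end{equation}
The last step uses $\Lambda^{5/2}=o(N^{1/12})$.

\textit{The stabilisation time.} Let $\tilde Y_t=N-\Pi_t-U_t$. By \eqref{e:X} and \eqref{e:D}, we have $|Y_t-\tilde Y_t|<w$ on $[t_2,\tau]$. By \eqref{e:crude}, we have $\tilde Y_t>0$ on $[0,t_2]$. Hence $\tilde Y_\tau<w$, while $\tilde Y_t>-w$ for all $t\le\tau$. In other words, $\tau_{N-w}\le\tau\le\tau_{N+w}$. Since $\Pi$ is non-decreasing, \eqref{e:X} gives
\[
Z^{(N+w)}-2w\le X_\tau\le Z^{(N-w)}+2w .
\]
The proposition now follows from Lemmas~\ref{lem:stat} and~\ref{lem:dual}.
\end{proof}

\subsection{A Poisson equation and the arrival rates}

Let $\varpi(x)=r_x/R$ be the stationary law of $P$. It satisfies $1/(2N)\le\varpi(x)\le2/N$.

\begin{lemma}\label{lem:poisson}
There is a function $\Gamma:\bar V^2\to\mathbb R$ with $|\Gamma|\le6\Lambda^2/N$ and $\Gamma(\partial,\cdot)=0$ such that
\begin{equation}\label{e:poisson}
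\sum_{z\in\bar V}\kappa_y(z)\big(\Gamma(z,x)-\Gamma(y,x)\big)=r_x-\kappa_y(x),\qquad x,y\in\bar V.
\end{equation}
\end{lemma}

\begin{proof}
Fix $x$ and let $f=P(\cdot,x)-\varpi(x)$. This function has $\varpi$-mean zero, and $|f|\le\Lambda/N$. Its norm in $L^2(\varpi)$ satisfies $\|f\|_2^2\le(\Lambda/N)\varpi(x)\le2\Lambda/N^2$. By the bound on the gap, the equation $\varphi-P\varphi=f$ has a solution with $\|\varphi\|_2\le\Lambda\|f\|_2$. Since $P(y,z)\le2\Lambda\varpi(z)$, Jensen's inequality gives
\[
|P\varphi|\le\sqrt{2\Lambda}\,\|\varphi\|_2\le2\Lambda^2/N.
\]
So $|\varphi|\le3\Lambda^2/N$, and we take $\Gamma(\cdot,x)=\varphi-\varphi(\partial)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rates}]
Fix $x$ and let $F=\sum_{z\in V}(\sigma(z)+A(z))\Gamma(z,x)$, so that $|F|\le6\Lambda^2$. A step from $y$ to $z\in\bar V$ changes $F$ by $\Gamma(z,x)-\Gamma(y,x)$, whatever the outcome of the resampling. By \eqref{e:poisson},
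\[
\int_0^t\kappa_{y_u}(x)\,du-r_xt=F_0-F_t+\cM^F_t,\qquad t\le\tau .
\]
Every state is $(12\Lambda^2/N,2N)$-regular for $F$. Hence \eqref{e:bern} with $T=2N$ and $\ell=\log^2N$ bounds the martingale by $C\Lambda^2\log N$ w.o.p. A union bound over $x$ completes the proof.
\end{proof}

\subsection{Concentration of linear and quadratic forms}

The difficulty is that the resampling rates depend on $\sigma$, so we cannot condition on them. Instead we use uniformisation to write $Q_t(f)$, path by path, as an average of sums of stochastic integrals. The test functions in these integrals range over a small deterministic family, which allows a union bound.

\begin{proof}[Proof of Lemma~\ref{lem:forms}]
Let $\Omega_0$ be the event of Lemma~\ref{lem:rates}. Times $t$ are restricted to $[0,\tau\wedge2N]$. Set
\[
K=4\Lambda,\qquad T=8\Lambda^2\log^2N,\qquad L=\lceil2KT\rceil,\qquad\ell=L\log^2N .
\]
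Then $L\sqrt\ell=O(\Lambda^{9/2}\log^4N)=o(\Lambda^5)$ and $\ell\le N$. For $y\in V$ and $\mathbf x\in V^j$ define
\[
\omega_y(\mathbf x)=1-\frac1K\sum_{i=1}^j\kappa_y(x_i)\in[0,1].
\]
Let $\cC$ be the family of all products of $f$ with at most $L$ factors of the form $\omega_y$. Its members are test functions of order $j$, and $|\cC|\le(N+1)^L=e^{o(\ell)}$.

\textit{Step 1: a pathwise bound.} An arrival at $x$ replaces $\bs(x)$ by a fresh variable of mean zero. Test functions vanish on the diagonal, so the drift of $Q_t(g)$ is $-KQ_t(g)+KQ_t(\omega_{y_t}g)$ for every test function $g$. Consequently,
\begin{equation}\label{e:duhamel}
Q_t(g)=W_t(g)+\int_0^tKe^{-K(t-u)}Q_u(\omega_{y_u}g)\,du,
\end{equation}
where
\[
W_t(g)=e^{-Kt}Q_0(g)+\int_0^te^{-K(t-u)}\,d\cM^{Q(g)}_u .
\]
This identity holds on every path, for all $g$ simultaneously. We claim that on $\Omega_0$,
\begin{equation}\label{e:pathwise}
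\sup_t|Q_t(f)|\le1+L\max_{g\in\cC}\sup_t|W_t(g)| .
\end{equation}

Fix a path in $\Omega_0$ and a time $t=u_0$. Let $u_1>u_2>\cdots$ be the points of an auxiliary Poisson process of rate $K$ on $(-\infty,t)$, and let $\mathsf E$ denote expectation over these points only. On $\{u_i\ge0\}$ put $f_i=f\,\omega_{y_{u_1}}\cdots\omega_{y_{u_i}}$. Iterating \eqref{e:duhamel} $L$ times gives
\[
Q_t(f)=\sum_{i=0}^{L-1}\mathsf E\big[W_{u_i}(f_i);\,u_i\ge0\big]+\mathsf E\big[Q_{u_L}(f_L);\,u_L\ge0\big].
\]
Each $f_i$ belongs to $\cC$, so only the last term needs attention. Its absolute value is at most
\[
N^2\max_{\mathbf x}\,\mathsf E\Big[\prod_{i=1}^L\omega_{y_{u_i}}(\mathbf x);\,u_L\ge0\Big].
\]
The event $\{u_L>t-T\}$ has probability at most $e^{-KT/3}$, because $L\ge2KT$. The event $\{0\le u_L\le t-T\}$ requires $t\ge T$. On it, the product is at most the product over all Poisson points in $[t-T,t]$. By the definition of $\Omega_0$, the latter product has expectation
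\[
\exp\Big(-\sum_{i=1}^j\int_{t-T}^t\kappa_{y_u}(x_i)\,du\Big)\le\exp\big(-T/2+2\Lambda^2\log^2N\big)=e^{-T/4}.
\]
Since $N^2(e^{-KT/3}+e^{-T/4})\le1$, this proves \eqref{e:pathwise}.

\textit{Step 2: linear forms.} Let $j=1$ and $g\in\cC$. By Hoeffding's inequality, $|Q_0(g)|\le\sqrt{N\ell}$ outside an event of probability $2e^{-2\ell}$. Every state is $(1,2N)$-regular for $Q(g)$. Apply \eqref{e:bern} on each of the $2N$ unit intervals, then \eqref{e:weight}, and take a union bound over $\cC$. Outside an event of probability $e^{-\ell/3}$, we get $|W_t(g)|\le C\sqrt{N\ell}$ for all $t$ and all $g\in\cC$. By \eqref{e:pathwise}, every test function $f$ of order one therefore satisfies
\begin{equation}\label{e:linear}
\P\Big[\Omega_0\cap\big\{\sup_t|Q_t(f)|>\Lambda^5\sqrt N\big\}\Big]\le e^{-\ell/3}.
\end{equation}

\textit{Step 3: quadratic forms.} Let $j=2$ and $g\in\cC$. The variables $\bs_0(x)$ are independent, centred and bounded, and $g$ has zero diagonal. The Hanson--Wright inequality \cite{RV} states that in this case
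\[
\P\big[|Q_0(g)|>x\big]\le2\exp\Big(-c\min\Big\{\frac{x^2}{\|g\|_{\mathrm{HS}}^2},\frac{x}{\|g\|_{\mathrm{op}}}\Big\}\Big).
\]
Both norms are at most $N$, so $|Q_0(g)|\le CN\ell$ outside an event of probability $2e^{-\ell}$.

Changing $\sigma(x)$ changes $Q(g)$ by $\pm\big(Q(g(x,\cdot))+Q(g(\cdot,x))\big)$. As $x$ and $g$ vary, at most $2N|\cC|=e^{o(\ell)}$ test functions of order one appear here, and we apply \eqref{e:linear} to each. On $\Omega_0$, outside an event of probability $e^{-\ell/3+o(\ell)}$, all visited states are thus $(2\Lambda^5\sqrt N,2N)$-regular for every $Q(g)$ with $g\in\cC$. Now apply \eqref{e:bern} and \eqref{e:weight} as in Step 2. On $\Omega_0$, outside an event of probability $e^{-\ell/4}$,
\[
\max_{g\in\cC}\sup_t|W_t(g)|\le CN\ell+C\Lambda^5N\sqrt\ell\le C\Lambda^5N\sqrt\ell .
\]
By \eqref{e:pathwise}, this implies $\sup_t|Q_t(f)|\le\Lambda^{10}N$. Since $\Omega_0$ holds w.o.p., the lemma follows.
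\end{proof}

\subsection{The corrector}

\begin{proof}[Proof of Lemma~\ref{lem:avg}]
Define the following functions of the state:
\[
\chi(z)=\sum_{x\in V}\Gamma(z,x)\bs(x)\quad(z\in\bar V),\qquad\qquad
H=\sum_{z\in V}A(z)\chi(z).
\]
Write $y=y_t$ and $I=I_t$. We have $\chi(\partial)=0$, and \eqref{e:poisson} gives
\begin{equation}\label{e:chi}
\sum_{x\in\bar V}\kappa_y(x)\big(\chi(x)-\chi(y)\big)=-I .
\end{equation}

A step to $\partial$ changes $H$ by $\chi(\partial)-\chi(y)$. Consider a step to $x\in V$ that changes $\sigma(x)$ by $\zeta$. It adds $(1-\zeta)\mathbf 1_x-\mathbf 1_y$ to $A$, and it adds $\zeta\,\Gamma(\cdot,x)$ to $\chi$. It therefore changes $H$ by
\begin{equation}\label{e:jump}
\chi(x)-\chi(y)-\zeta\chi(x)+\zeta\sum_{z\in V}A(z)\Gamma(z,x)+O(\Lambda^2/N).
\end{equation}
The conditional mean of $\zeta$ is $-\bs(x)$. Using \eqref{e:chi}, we obtain
\begin{equation}\label{e:AH}
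\cA H=-I+\sum_{x\in V}\kappa_y(x)\bs(x)\chi(x)-\sum_{z\in V}A(z)\sum_{x\in V}\kappa_y(x)\Gamma(z,x)\bs(x)+O(\Lambda^2).
\end{equation}

Recall that $|\Gamma|\le6\Lambda^2/N$ and $\kappa_y\le2\Lambda$. Lemma~\ref{lem:forms}, applied to $O(N^2)$ test functions, shows that w.o.p., for all $y,z\in V$ and all times up to $\tau\wedge2N$,
\[
|\chi(z)|\le\frac{C\Lambda^7}{\sqrt N},\qquad
\Big|\sum_{x\in V}\kappa_y(x)\Gamma(z,x)\bs(x)\Big|\le\frac{C\Lambda^8}{\sqrt N},\qquad
\Big|\sum_{x\in V}\kappa_y(x)\bs(x)\chi(x)\Big|\le C\Lambda^{13}.
\]
The last sum is the quadratic form with coefficients $\kappa_y(x)\Gamma(x,x')$. The lemma bounds its off-diagonal part, and its diagonal part is $O(\Lambda^2)$.

Consider a state that satisfies these three bounds and has $Y\le3N^{2/3}$. Since $\Lambda^5\le N^{1/6}$, the definition of $H$ and \eqref{e:AH} give
\[
|H|\le C\Lambda^7N^{1/6},\qquad|\cA H+I|\le C\Lambda^8N^{1/6}.
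\]
By \eqref{e:jump}, the state is also $(C\Lambda^2N^{-1/3},2N)$-regular for $H$. Finally,
\[
\int_n^tI_u\,du=H_n-H_t+\big(\cM^H_t-\cM^H_n\big)+\int_n^t(\cA H+I)_u\,du .
\]
By \eqref{e:bern} with $\ell=\log^2N$, w.o.p.\ the martingale increment is at most $C\Lambda^2N^{1/6}\log N$ for all $n$ and $t$ as in the lemma. The other terms are $O(\Lambda^8N^{1/6})$.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:binom}}

The asymptotics of $\bp(k)$ and $\phi_k$ follow from Stirling's formula, and they hold for all $|z_k|\le\log N$. The median of $\bp$ is at most $k_0$, so $1/2\le\bp[0,j]\le1$ for $j\ge k_0$. Hence
\[
1+m_k\asymp1+\frac1s\sum_{j=k_0}^{k-1}e^{z_j^2/2}\asymp1+\int_0^{z_k}e^{z^2/2}\,dz\asymp\frac{e^{z_k^2/2}}{1+z_k}.
\]
If $z_j\le-1$, then \eqref{e:dM} gives $\phi_j\ge s\,\bp[0,j]$. If $-1\le z_j\le0$, then $\phi_j\ge cs$. Thus $|m_k|\le C(k_0-k)/s$ for $k<k_0$. The last claim follows because $\bp$ has mean $\rho N$ and variance $s^2$.\qed

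\subsection{Proof of Proposition~\ref{prop:nu}}

Let $d_*=k_*-\rho N$. For $k_0\le l<N$ the quantity
\begin{equation}\label{e:ratio}
\log\frac{\phi_{l-1}}{\phi_l}=\log\Big(1+\frac{l-\rho N}{\rho(N-l)}\Big)
\end{equation}
is non-negative and increasing in $l$.

(i) Since $\theta=o(s)$, Lemma~\ref{lem:binom} gives $\beta s=d_*/s\to\infty$. Hoeffding's inequality gives $\phi_k\le Ne^{-2(k-\rho N)^2/N}$. Since $\theta\ge e^{-o(N)}$, it follows that $d_*=o(N)$. So $\beta\to0$ and $1/\beta=o(d_*)$.

For $l\le\rho N+2d_*$, the quantity \eqref{e:ratio} equals $(1+o(1))(l-\rho N)/s^2$. As $\phi_{k_*}\le\theta<\phi_{k_*-1}$, summation shows that $\phi_k\sim\theta e^{-x_k}$ uniformly for bounded $x_k$. It also shows that
\[
\phi_k\ge\tfrac12\theta e^{-x_k/3}\quad(k_0\le k\le k_*),\qquad\qquad
\phi_k\le\theta e^{-x_k/2}\quad(k\ge k_*).
\]
The first bound uses that the average of $l-\rho N$ over $k<l\le k_*$ is at least $d_*/2$. The second uses the monotonicity of \eqref{e:ratio}. Moreover, $\bp[0,k]\to1$ for bounded $x_k$. By dominated convergence of Riemann sums,
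\[
\beta\theta m_k=\sum_{j=k_0}^{k-1}\beta\,\bp[0,j]\,\frac\theta{\phi_j}\sim e^{x_k}
\]
uniformly for bounded $x_k$. For $x_k\ge2$, the last $\lceil1/\beta\rceil$ terms alone sum to at least $ce^{x_k/2}$. Consequently $h_k\sim\beta e^{-x_k}$ for bounded $x_k$, and $h_k\le C\beta e^{-x_k/2}$ for all $k\ge k_*$. By monotonicity, $h_k\ge\beta/2$ for $k_0\le k\le k_*$. Inserting these three estimates into \eqref{e:nu} gives the asymptotics of $\nu_\theta(k)$ and both tail bounds.

(ii) Let $z_*=z_{k_*}=\beta s$. By Lemma~\ref{lem:binom} we have $z_*=O(\sqrt{\log N})$. The relation $\phi_{k_*}\to1$ then becomes
\[
z_*^2=\log N+2\log\frac a{\sqrt{2\pi}}+o(1).
\]
This gives the expansions of $k_*$ and $\beta$. For $k\ge k_*$ we have $\nu_1(k)\le h_k\le C\beta$. For $k_0\le k\le k_*$ and $k<j\le k+1/\beta$, we have $z_j-z_k\le1/z_*$, so Lemma~\ref{lem:binom} gives $h_j\ge ch_k$. Hence $\nu_1(k)\le h_ke^{-ch_k/\beta}\le C\beta$.

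(iii) By \eqref{e:ratio}, $\phi_k\ge e^{-o(N)}$ whenever $0\le k-\rho N=o(N)$. Hence $d_*\ge cN$. The quantity \eqref{e:ratio} is at least $(l-\rho N)/(2N)$. Summing as in (i) gives
\[
\phi_k\ge\theta e^{c(k_*-1-k)}\quad(k_0\le k<k_*),\qquad\qquad
\phi_k\le\theta e^{-c(k-k_*)}\quad(k\ge k_*).
\]
The first bound gives $\theta m_{k_*}\le C$, so $h_k\ge c$ for $k_0\le k\le k_*$. The second, together with $m_k\ge1/(2\phi_{k-1})$, gives $h_k\le Ce^{-c(k-k_*)}$ for $k>k_*$. The claim follows from \eqref{e:nu}.\qed

\begin{thebibliography}{99}

\bibitem{BTW} P.~Bak, C.~Tang and K.~Wiesenfeld. Self-organized criticality: an explanation of the $1/f$ noise. \emph{Phys. Rev. Lett.} 59 (1987), 381--384.

\bibitem{EK} S.~N.~Ethier and T.~G.~Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem{vdG} S.~van de Geer. Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes. \emph{Ann. Statist.} 23 (1995), 1779--1801.

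\bibitem{JMT} A.~A.~J\'arai, C.~M\"onch and L.~Taggi. The number of particles in activated random walk on the complete graph. arXiv:2304.10169.

\bibitem{JKM2} M.~Junge, H.~Kaufman and J.~Meisel. Mean-field limit for activated random walk on the integer lattice. arXiv:2509.10616.

\bibitem{JKM} M.~Junge, H.~Kaufman and J.~Meisel. Scaling limit and density conjecture for activated random walk on the complete graph. arXiv:2604.04747.

\bibitem{LL} L.~Levine and F.~Liang. Exact sampling and fast mixing of activated random walk. \emph{Electron. J. Probab.} 29 (2024), article no.~184.

\bibitem{LS} L.~Levine and V.~Silvestri. Universality conjectures for activated random walk. \emph{Probab. Surv.} 21 (2024).

\bibitem{Loynes} R.~M.~Loynes. The stability of a queue with non-independent inter-arrival and service times. \emph{Proc. Cambridge Philos. Soc.} 58 (1962), 497--520.

\bibitem{RRS} B.~R\'ath, J.~Richey and M.~Sal\'anki. Law of large numbers for activated random walk on villages. arXiv:2605.06887.

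\bibitem{Rolla} L.~T.~Rolla. Activated random walks on $\mathbb Z^d$. \emph{Probab. Surv.} 17 (2020), 478--544.

\bibitem{RV} M.~Rudelson and R.~Vershynin. Hanson--Wright inequality and sub-gaussian concentration. \emph{Electron. Commun. Probab.} 18 (2013), no.~82.

\end{thebibliography}

\end{document}
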